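\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\dA}{\dim_{\mathrm{A}}}
\newcommand{\dL}{\dim_{\mathrm{L}}}
\newcommand{\dB}{\dim_{\mathrm{B}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Slice}{\mathrm{Slice}}

\title{Assouad type dimensions of self-affine carpets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Fraser's formulae for the Assouad and lower dimensions of Bara\'nski carpets and extended Lalley--Gatzouras carpets. The uniform covering estimates are reduced to one counting lemma on the line, and one construction shows that both are sharp. Carpets of horizontal, vertical and mixed type are treated together, with no additional separation assumption.
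\end{abstract}

\section{Introduction} \label{intro}

The Assouad dimension of a self-affine carpet is the dimension of a projection plus the dimension of a largest slice, and the lower dimension is given in the same way by a smallest slice. Mackay \cite{mackay} proved the first statement for the carpets of Lalley and Gatzouras \cite{lalley}. Fraser \cite{fraser} proved both statements for a larger family, which includes the carpets of Bara\'nski \cite{baranski}. The difficult case is that of \emph{mixed type}, where some defining rectangles are wider than they are tall and others are taller than they are wide.

The purpose of this paper is to prove Fraser's formulae, in their full generality, by a much simpler argument. The idea is to stop the construction when the \emph{longer} side of a rectangle reaches the scale $r$. The wide rectangles sharing a given base then all lie within distance $r$ of a single vertical fibre of the carpet, and likewise for tall rectangles and horizontal fibres. It only remains to count bases and to cover fibres, and these are two instances of the same one-dimensional problem.

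The results are stated in Section \ref{results} and illustrated in Section \ref{example}. Section \ref{discussion} compares the argument with earlier ones and records what is borrowed. Section \ref{proofs} contains all of the proofs.

\subsection{Assouad dimension and lower dimension}

We use the maximum metric on $\mathbb{R}^2$, and $B(z,R)$ is a closed ball. For a bounded subset $A$ of the line or the plane, $N_r(A)$ is the number of half-open cubes of the $r$-mesh which meet $A$. Let $F$ be non-empty and compact. Its \emph{Assouad dimension} $\dA F$ is the infimum of those $\gamma$ for which there are $C,R_0>0$ with
\[
N_r\big(F\cap B(z,R)\big) \ \leq \ C\,(R/r)^\gamma \qquad (z\in F,\ 0<r<R\leq R_0).
\]
Its \emph{lower dimension} $\dL F$ is the supremum of those $\gamma$ for which there are $C,R_0>0$ with
\[
N_r\big(F\cap B(z,R)\big) \ \geq \ C\,(R/r)^\gamma \qquad (z\in F,\ 0<r<R\leq R_0).
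\]
Clearly $\dL F\leq \dA F$. The Euclidean metric and the other usual covering numbers give the same values. We write $\dB$ for box dimension and refer to \cite{book} for background.

\subsection{Self-affine carpets} \label{carpets}

Let $\I$ be a finite set with at least two elements. For $i\in\I$ let
\[
S_i(x,y)=\big(f_i(x),\,g_i(y)\big),
\]
where $f_i$ and $g_i$ are affine maps of $[0,1]$ into itself with slopes $c_i,d_i\in(0,1)$. The attractor of this iterated function system (IFS) is the non-empty compact set $F$ determined by $F=\bigcup_i S_i(F)$. We say that the IFS \emph{has columns} if, whenever $i\neq i'$, either
\begin{itemize}
\item $f_i((0,1))$ and $f_{i'}((0,1))$ are disjoint, or
\item $f_i=f_{i'}$, and $g_i((0,1))$ and $g_{i'}((0,1))$ are disjoint.
\end{itemize}
It \emph{has rows} if the same holds with $f$ and $g$ interchanged. The following two classes generalise the carpets of Bedford \cite{bedford} and McMullen \cite{mcmullen}.

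\medskip\noindent
\textbf{Extended Lalley--Gatzouras carpets:} The square is cut into vertical strips, and each strip is cut horizontally in its own way. The rectangles $S_i([0,1]^2)$ are chosen among the pieces, subject to $c_i\geq d_i$. Such an IFS has columns.

\medskip\noindent
\textbf{Bara\'nski carpets:} The rectangles $S_i([0,1]^2)$ are arbitrary cells of a grid of vertical and horizontal lines, not necessarily evenly spaced. Such an IFS has both columns and rows.

\medskip\noindent
As in \cite{fraser}, a \emph{self-affine carpet} is the attractor of an IFS from either class in which $c_i\neq d_i$ for at least one $i$.

\section{Results} \label{results}

Let $F$ be a self-affine carpet. Define a non-empty set $J\subseteq\{1,2\}$ by
\[
1\in J \iff c_i>d_i \text{ for some } i, \qquad\quad 2\in J \iff d_i>c_i \text{ for some } i.
\]
The carpet is of \emph{horizontal}, \emph{vertical} or \emph{mixed type} according as $J$ is $\{1\}$, $\{2\}$ or $\{1,2\}$. Let $\pi_1(x,y)=x$ and $\pi_2(x,y)=y$. Let $\Slice_{1,i}(F)$ and $\Slice_{2,i}(F)$ be the intersections of $F$ with, respectively, the vertical and the horizontal line through the fixed point of $S_i$. For $j\in J$ and $i\in\I$ put
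\[
D_{j,i} \ = \ \dB \pi_j(F)+\dB \Slice_{j,i}(F),
\]
and let
\[
D_{\max}=\max_{j\in J}\,\max_{i\in\I} D_{j,i}, \qquad\quad D_{\min}=\min_{j\in J}\,\min_{i\in\I} D_{j,i}.
\]
In this notation the six formulae of \cite[Theorems 2.12 and 2.13]{fraser} read as follows.

\begin{thm}[Fraser] \label{main}
Every self-affine carpet $F$ satisfies
\[
\dA F=D_{\max} \qquad\text{and}\qquad \dL F=D_{\min}.
\]
\end{thm}

We deduce this in Section \ref{mainproof} from two propositions. The first gives the uniform estimates, with no loss of $\varepsilon$ in the exponents.

\begin{prop}[uniform estimates] \label{uniform}
For every self-affine carpet $F$ there is $C\geq 1$ such that, for all $z\in F$ and $0<r\leq R<1/2$,
\[
C^{-1}(R/r)^{D_{\min}} \ \leq \ N_r\big(F\cap B(z,R)\big) \ \leq \ C\,(R/r)^{D_{\max}}.
\]
\end{prop}

\begin{prop}[sharpness] \label{sharp}
Let $F$ be a self-affine carpet which does not lie in a horizontal or vertical line. Then $\dL F\leq D_{j,i}\leq \dA F$ for all $j\in J$ and $i\in\I$.
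\end{prop}

These are proved in Sections \ref{uniformproof} and \ref{sharpproof}, respectively.

\section{An example} \label{example}

Take a grid with two columns, of widths $\lambda$ and $1-\lambda$ where $0<\lambda\leq 1/2$, and four rows of height $1/4$. Choose four cells, two in each column and one in each row. For every $\lambda$ and $i$, both projections have dimension $1$, $\Slice_{1,i}(F)$ has dimension $1/2$ and $\Slice_{2,i}(F)$ is a point. If $\lambda\geq 1/4$, then $J=\{1\}$ and $\dL F=\dA F=3/2$. If $\lambda<1/4$, then $J=\{1,2\}$, so $\dL F=1$ and $\dA F=3/2$. The case $\lambda=1/5$ is the example in \cite[Section 3.2]{fraser}.

The proof explains the jump. Iterating a tall rectangle turns a thin horizontal strip of $F$ into a square, in which one sees the product of a horizontal slice with $\pi_2(F)$. Without a tall rectangle this cannot be done.

\section{Discussion} \label{discussion}

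The proof in \cite[Section 7]{fraser} works inside approximate squares and stops rectangles when their \emph{shorter} side reaches $r$. The pieces then have very different lengths. Their contributions form three sums, which are estimated using pseudo stoppings and the exponents from Bara\'nski's box dimension formula. The lower estimate also calls for an auxiliary IFS of horizontal type. Sharpness is proved using weak tangents for the Assouad dimension and `very weak tangents' for the lower dimension. None of these devices is needed below.

We know of no other proof covering the mixed type. Later arguments for carpets and sponges \cite{dfsu, fraserhowroyd, howroyd} assume that all maps order the coordinates in the same way. In that setting one can work with a single self-affine measure, but Fraser and Kolossv\'ary \cite{kolossvary} showed that self-affine measures need not even approximate the Assouad dimension of a Bara\'nski carpet. The slicing formulae of Fraser and Rutar \cite{fraserrutar} and of Anttila and Rutar \cite{anttila} allow overlaps, but they assume forms of domination which exclude the mixed type, and they do not treat the lower dimension.

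Several ingredients of our proof are borrowed. Counting columns first and then rectangles within a column goes back to \cite{bedford, lalley, mcmullen}, and separating wide from tall rectangles goes back to \cite{baranski}. Our fibres $E_\omega$ are the symbolic slices of \cite{fraserrutar}, which is the work closest in spirit to Section \ref{uniformproof}. Lemma \ref{count} is the standard argument of Moran \cite{moran}; see \cite{llmx} for finer results on such sets. The rectangles in Section \ref{sharpproof} are a modification of those from which Fraser, following Mackay, builds product tangents.

The simplification comes from two observations. First, with the longer side as the stopping rule, the reduction to fibres needs no domination and gives both uniform estimates. Each estimate uses the orientation of a rectangle at only one of the scales $r$ and $R$, so changes of orientation between these scales never have to be followed. Secondly, inserting one fixed word into Fraser's construction puts a point of $F$ well inside the rectangle. A single covering count then bounds both dimensions, and no limit set is required.

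\section{Proofs} \label{proofs}

Let $\alpha$ and $\beta$ be the least and the greatest of all the numbers $c_i,d_i$. We write $A\lesssim A'$ if $A\leq CA'$ with $C$ depending only on the IFS, and $A\asymp A'$ if $A\lesssim A'\lesssim A$.

A set of diameter $\lesssim r$ meets boundedly many cubes of the $r$-mesh. Hence $N_r(A)$ changes by a bounded factor if $A$ is replaced by its closed $r$-neighbourhood, and $N_{hr}(T(A))\asymp N_r(A)$ if $T$ multiplies every distance by a factor $\asymp h$. Counting mesh squares column by column gives $N_r(X\times Y)=N_r(X)N_r(Y)$ and
\begin{equation} \label{fubini}
N_r\Big(\bigcup_{x\in X}\{x\}\times Y_x\Big) \ \geq \ N_r(X)\,\min_{x\in X}N_r(Y_x).
\end{equation}

The only properties of a carpet that we use are these: $J\neq\emptyset$; if $1\in J$ then the IFS has columns; and if $2\in J$ then it has rows. (The last holds because a carpet with $2\in J$ must be a Bara\'nski carpet.) This list is symmetric in the two coordinates, so anything proved for $j=1$ has a counterpart for $j=2$.

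\subsection{Preliminary results: counting on the line} \label{prelim}

Let $\Phi_1,\Phi_2,\dots$ be non-empty finite sets of affine maps of $[0,1]$ into itself with slopes in $[\alpha,\beta]$. Suppose that distinct members of each $\Phi_n$ send $(0,1)$ to disjoint intervals. The \emph{exponent} $\sigma_n\in[0,1]$ of $\Phi_n$ is defined by
\[
\sum_{\phi\in\Phi_n}(\phi')^{\sigma_n}=1.
\]
The \emph{basic intervals} of level $n\geq 0$ are the intervals $\phi_1\circ\dots\circ\phi_n([0,1])$ with $\phi_k\in\Phi_k$. They form a tree under inclusion. The associated \emph{Moran set} $E$ consists of the points which lie in a basic interval of every level. Every basic interval meets $E$.

For $0<r<1$, an \emph{$r$-interval} is a basic interval of length at most $r$ whose parent has length greater than $r$. The $r$-intervals cover $E$, have disjoint interiors, and have lengths in $(\alpha r,r]$. In particular, an interval of length at most $2r$ meets at most $2/\alpha+2$ of them.

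\begin{lma} \label{count}
Suppose that $0\leq a\leq\sigma_n\leq b\leq 1$ for all $n$, and let $0<r\leq R<1$.
\begin{itemize}
\item[(1)] For $y\in\mathbb{R}$, the number of $r$-intervals meeting $B(y,R)$ is $\lesssim (R/r)^b$. Hence $N_r(E\cap B(y,R))\lesssim (R/r)^b$.
\item[(2)] For $y\in E$, we have $N_r(E\cap B(y,R))\gtrsim (R/r)^a$.
\end{itemize}
\end{lma}

\begin{proof}
Give $I=\phi_1\circ\dots\circ\phi_n([0,1])$ the weight $m(I)=\prod_{k\leq n}(\phi_k')^{\sigma_k}$. The weight of a basic interval is the sum of the weights of its children. So, if $I$ is an $R$-interval, the ratios $m(I')/m(I)$ sum to $1$ over the $r$-intervals $I'\subseteq I$. Each ratio satisfies
\[
\Big(\frac{\alpha r}{R}\Big)^b \ \leq \ \Big(\frac{|I'|}{|I|}\Big)^b \ \leq \ \frac{m(I')}{m(I)} \ \leq \ \Big(\frac{|I'|}{|I|}\Big)^a \ \leq \ \Big(\frac{r}{\alpha R}\Big)^a,
\]
so $I$ contains between $\alpha(R/r)^a$ and $\alpha^{-1}(R/r)^b$ of the $r$-intervals.

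Part (1) follows, since every $r$-interval lies in an $R$-interval and $B(y,R)$ meets boundedly many $R$-intervals. If $y\in E$, then $B(y,R)$ contains an $R$-interval. Each $r$-interval inside it contains a point of $E$, and a mesh interval meets boundedly many $r$-intervals. This gives (2).
\end{proof}

If all the $\Phi_n$ are equal, with exponent $\sigma$, then $E$ is self-similar and the lemma with $R=1/2$ gives
\begin{equation} \label{selfsim}
N_r(E)\asymp r^{-\sigma} \qquad (0<r\leq 1),
\end{equation}
the range $r>1/2$ being trivial. In particular $\dB E=\sigma$.

\subsection{Preliminary results: projections and fibres} \label{fibres}

For a word $w=i_1\dots i_n$ over $\I$ let $S_w=S_{i_1}\circ\dots\circ S_{i_n}$. Define $f_w$ and $g_w$ likewise, and let $c_w$ and $d_w$ be their slopes. Let $\overline{w}$ be $w$ without its last letter; the empty word corresponds to the identity. For $\omega\in\I^{\mathbb{N}}$ let $\omega|_n$ be the word formed by its first $n$ letters, and let $\Pi(\omega)$ be the point common to all the rectangles $S_{\omega|_n}([0,1]^2)$. Then
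\[
F=\Pi(\I^{\mathbb{N}})=\bigcap_{n}\bigcup_{w\in\I^n}S_w([0,1]^2).
\]

Suppose that $1\in J$, so that the IFS has columns. Write $i\sim i'$ if $f_i=f_{i'}$, and extend this relation letter by letter to words of equal length. The projection $P=\pi_1(F)$ is the Moran set for which every $\Phi_n$ is the set $\{f_i:i\in\I\}$. Call its exponent $s$. Its basic intervals are the $f_w([0,1])$, and two words give the same interval precisely when they are equivalent.

Let $t_i$ be the exponent of $\Psi_i=\{g_{i'}:i'\sim i\}$, and put $t_{\min}=\min_i t_i$ and $t_{\max}=\max_i t_i$. For $\omega\in\I^{\mathbb{N}}$, the \emph{fibre} $E_\omega$ is the Moran set with $\Phi_n=\Psi_{\omega_n}$. Lemma \ref{count} applies to every fibre, with $a=t_{\min}$ and $b=t_{\max}$. The basic intervals of $E_\omega$ of level $n$ are the $g_w([0,1])$ with $w\sim\omega|_n$. Since these words all have $f_w=f_{\omega|_n}$,
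\begin{equation} \label{fibre}
\Pi(\omega)=(x,y) \quad\Longrightarrow\quad y\in E_\omega \ \text{ and } \ \{x\}\times E_\omega\subseteq F.
\end{equation}

Finally we identify the slices. Let $x_i$ be the fixed point of $f_i$ and write $\Slice_{1,i}(F)=\{x_i\}\times Y_i$. The interval $f_i([0,1])$ is a neighbourhood of $x_i$ relative to $[0,1]$, even when $x_i$ is $0$ or $1$. So $x_i\in f_{i'}([0,1])$ only if $i'\sim i$, and therefore $Y_i=\bigcup_{i'\sim i}g_{i'}(Y_i)$. Being non-empty and compact, $Y_i$ is the self-similar set $E_{iii\dots}$. By (\ref{selfsim}),
\begin{equation} \label{D}
D_{1,i}=s+t_i.
\end{equation}

\subsection{Proof of Proposition \ref{uniform}: uniform estimates} \label{uniformproof}

For $0<r<1$ let
\[
W_r=\big\{w : \max\{c_w,d_w\}\leq r<\max\{c_{\overline{w}},d_{\overline{w}}\}\big\}.
\]
The sets $S_w(F)$ with $w\in W_r$ cover $F$ and have diameter at most $r$. Call $w\in W_r$ \emph{wide} if $1\in J$ and $c_{\overline{w}}>r$, and \emph{tall} if $2\in J$ and $d_{\overline{w}}>r$. Every $w\in W_r$ is wide or tall (possibly both). Indeed, this is immediate if $J=\{1,2\}$, while $J=\{1\}$ forces $c_{\overline{w}}\geq d_{\overline{w}}$ and $J=\{2\}$ forces the reverse. If $w\in W_r$ is wide, then $f_w([0,1])$ is an $r$-interval of $P$.

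Fix $z\in F$ and $0<r\leq R<1/2$.

\medskip\noindent
\textbf{Upper bound.} Write $z=(x,y)$. By symmetry it is enough to assume $1\in J$ and to cover those rectangles $S_w([0,1]^2)$ which meet $B(z,R)$ and for which $w\in W_r$ is wide. The base $I=f_w([0,1])$ of such a rectangle is an $r$-interval of $P$ meeting $B(x,R)$. By Lemma \ref{count}(1) there are $\lesssim (R/r)^s$ possible bases.

Fix a base $I$, and choose any $\omega$ and $n$ with $I=f_{\omega|_n}([0,1])$. If one of our rectangles $S_w([0,1]^2)$ has base $I$, then $w\sim\omega|_n$. So its vertical side $g_w([0,1])$ is a basic interval of $E_\omega$, and hence meets $E_\omega$. This side also meets $B(y,R)$ and has length at most $r$. Thus all of our rectangles with base $I$ lie in the $r$-neighbourhood of the single set
\[
\{\min I\}\times\big(E_\omega\cap B(y,2R)\big).
\]
By Lemma \ref{count}(1) they together meet $\lesssim (R/r)^{t_{\max}}$ mesh squares. Summing over the bases gives $\lesssim (R/r)^{s+t_{\max}}$ squares, and $s+t_{\max}\leq D_{\max}$ by (\ref{D}).

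\medskip\noindent
\textbf{Lower bound.} Choose $w\in W_R$ with $z\in S_w(F)$. By symmetry we may assume that $w$ is wide. Then $1\in J$ and $c_w\asymp R$, so (\ref{selfsim}) gives
\[
N_r\big(f_w(P)\big)\asymp N_{r/R}(P)\asymp (R/r)^s.
\]
Each $x\in f_w(P)$ is the first coordinate of some point $(x,y)=\Pi(\omega)$ of $S_w(F)\subseteq B(z,R)$. By (\ref{fibre}),
\[
\{x\}\times\big(E_\omega\cap B(y,R)\big) \ \subseteq \ F\cap B(z,2R),
\]
and $N_r(E_\omega\cap B(y,R))\gtrsim (R/r)^{t_{\min}}$ by Lemma \ref{count}(2), as $y\in E_\omega$. Now (\ref{fubini}) and (\ref{D}) yield
\[
N_r\big(F\cap B(z,2R)\big) \ \gtrsim \ (R/r)^{s+t_{\min}} \ \geq \ (R/r)^{D_{\min}}.
\]
Replacing $R$ by $R/2$ gives the stated bound when $r\leq R/2$. When $R/2<r\leq R$ the bound is trivial. \hfill\qed

\subsection{Proof of Proposition \ref{sharp}: sharpness} \label{sharpproof}

By symmetry assume that $j=1$. Fix $i\in\I$, and fix $e\in\I$ with $c_e>d_e$. We find small, nearly square rectangles in which $F$ resembles a fixed product set and which contain a point of $F$ well away from their boundary.

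\medskip\noindent
\textbf{The product set.} By hypothesis $P$ contains two distinct points. Their images under $f_i$ are distinct and less than $1$ apart, so $P$ contains a point $x_0\in(0,1)$. Likewise $\pi_2(F)$ meets $(0,1)$, so there is a word $v$ with $g_v([0,1])\subseteq(0,1)$. Fix $x_0$, $v$ and $\eta>0$ such that
\begin{equation} \label{eta}
B(p,\eta)\subseteq(0,1)^2 \qquad\text{for all } p\in\{x_0\}\times g_v([0,1]).
\end{equation}
The fibre $Y=E_{viii\dots}$ is a finite union of similar copies of $E_{iii\dots}$. So (\ref{selfsim}) and (\ref{D}) give
\begin{equation} \label{product}
N_\rho(P\times Y)\asymp\rho^{-D_{1,i}} \qquad (0<\rho\leq 1).
\end{equation}

Let $l\geq 1$; no implied constant will depend on $l$. Let $u$ be the word $v$ followed by $l$ copies of $i$, let $\rho=\beta^l$, and put
\[
G=\bigcup_{w\sim u}\big\{(x,g_w(y)):(x,y)\in F\big\}.
\]
Consider the segments $\{x\}\times g_w([0,1])$ with $x\in P$ and $w\sim u$, each of which has length at most $\rho$. Both $G$ and $P\times Y$ lie in the union of these segments and meet every one of them. So each of the two sets lies in the $\rho$-neighbourhood of the other, and (\ref{product}) gives
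\begin{equation} \label{G}
N_\rho(G)\asymp\rho^{-D_{1,i}}.
\end{equation}

\medskip\noindent
\textbf{A copy of $G$ in $F$.} Let $k\geq 1$ be least such that $d_e^k\leq c_e^k c_u$, and put $h=d_e^k$. By minimality, $h\leq c_e^kc_u\leq h/\alpha$. Hence the affine map
\[
T(x,y)=S_e^k\big(f_u(x),\,y\big)
\]
multiplies every distance by a factor between $h$ and $h/\alpha$. Moreover,
\begin{equation} \label{copy}
F\cap T\big((0,1)^2\big) \ \subseteq \ \bigcup_{w\sim u}S_e^k\big(S_w(F)\big) \ = \ T(G) \ \subseteq \ F.
\end{equation}
The first inclusion holds because the IFS has columns: the open rectangle $S_e^k((0,1)^2)$ misses every other rectangle of level $k$, and $f_u((0,1))$ misses $f_w([0,1])$ whenever $w$ has the same length as $u$ and $w\not\sim u$.

Choose $p\in G$ on the segment $\{x_0\}\times g_u([0,1])\subseteq\{x_0\}\times g_v([0,1])$, and let $z=T(p)\in F$. By (\ref{eta}) we have $B(z,\eta h)\subseteq T((0,1)^2)$. So (\ref{copy}) gives
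\[
F\cap B(z,\eta h) \ \subseteq \ T(G) \ \subseteq \ F\cap B(z,h/\alpha).
\]
Put $r=\rho h$. Since $N_r(T(G))\asymp N_\rho(G)$, it follows from (\ref{G}) that
\[
N_r\big(F\cap B(z,\eta h)\big) \ \lesssim \ (h/r)^{D_{1,i}} \ \lesssim \ N_r\big(F\cap B(z,h/\alpha)\big).
\]
As $l\to\infty$ we have $h\leq c_u\to0$ and $h/r=\beta^{-l}\to\infty$. The left inequality therefore rules out every $\gamma>D_{1,i}$ in the definition of $\dL F$, and the right inequality rules out every $\gamma<D_{1,i}$ in the definition of $\dA F$. Thus $\dL F\leq D_{1,i}\leq\dA F$. \hfill\qed

\subsection{Proof of Theorem \ref{main}} \label{mainproof}

Proposition \ref{uniform} gives
\[
D_{\min} \ \leq \ \dL F \ \leq \ \dA F \ \leq \ D_{\max}.
\]
If $F$ does not lie in a horizontal or vertical line, then Proposition \ref{sharp} shows that the first and last inequalities are equalities. If $F$ does lie in such a line, then for each $j$ and $i$ one of the sets $\pi_j(F)$ and $\Slice_{j,i}(F)$ is a point and the other is isometric to $F$. In that case $D_{\min}=D_{\max}=\dB F$, and equality holds throughout. \hfill\qed

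\end{document}
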